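\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem*{definition*}{Definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Bx}{\operatorname{Box}}
\renewcommand{\subset}{\subseteq}

\begin{document}
\title{Linear repetitivity forces self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

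\begin{abstract}
We determine which nilpotent groups carry non-periodic linearly repetitive Delone sets. In a simply connected nilpotent Lie group with a left-invariant Riemannian metric, such a set exists if and only if the Lie algebra is Carnot and has a basis with algebraic structure constants. A finitely generated group of polynomial growth has a non-periodic linearly repetitive coloring if and only if its Malcev Lie algebra is Carnot. More generally, for a large class of metrics, we show that such a set forces the metric to be self-similar under automorphisms. This obstruction disappears in exponential growth: every real algebraic group of exponential growth which is defined over a number field, for instance $\mathrm{SL}_2(\RR)$, contains a strongly aperiodic linearly repetitive Delone set.
\end{abstract}

\maketitle

\section{Introduction}

A Delone set is \emph{linearly repetitive} if each of its patches of radius $r$ can be found within distance $Cr$ of every point. Lagarias and Pleasants \cite{LP03} proposed this condition as a model of perfect aperiodic order in $\RR^n$, and showed that it implies unique ergodicity. Beckus, Hartnick and Pogorzelski \cite{BHP25} extended their theorem to all locally compact groups with a metric of exact polynomial growth. In \cite{BHP21} they constructed non-periodic examples, by means of substitutions, in those nilpotent Lie groups which have both a lattice and a family of dilations.

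There is a wide gap between these two results. The ergodic theorem applies to every nilpotent Lie group, whereas the examples need dilations, which many nilpotent groups do not have. The introduction of \cite{BHP21} accordingly poses the problem of deciding which groups contain non-periodic linearly repetitive Delone sets, and asks in particular about $\mathrm{SL}_2(\RR)$. Since the definition does not mention automorphisms, one might expect that the dilations are only a feature of the substitution method. The main result of this article is that they are necessary.

\medskip

Throughout, $N$ denotes a non-trivial simply connected nilpotent Lie group, which we identify with its Lie algebra $\fn$ by the exponential map. It is called \emph{homogeneous} if $\fn$ has a grading by positive real numbers, and \emph{Carnot} if $\fn$ has a grading by positive integers and is generated by the elements of degree one. We say that $\fn$ is \emph{defined over a number field} if it has a basis with algebraic structure constants. A Delone set is \emph{non-periodic} if its stabilizer is trivial, and \emph{strongly aperiodic} if this holds for every element of its hull.

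\begin{theorem}[Existence, Riemannian case]\label{thm:riem}
Equip $N$ with a left-invariant Riemannian metric. Then $N$ contains a non-periodic linearly repetitive Delone set if and only if $\fn$ is Carnot and defined over a number field.
\end{theorem}

Linear repetitivity depends on the metric, and homogeneous metrics are in general not quasi-isometric to Riemannian ones. The following class contains both kinds. We write $|g|:=d(e,g)$ and $B_r:=\{g:|g|\le r\}$.

\begin{definition*}
An adapted (i.e.\ left-invariant, proper and locally bounded) metric $d$ on $N$ with measurable balls is \emph{regular} if there is a constant $c$ such that
\begin{itemize}
\item[(R1)] $|tX|\le c(|X|+1)$ for all $X\in\fn$ and $t\in[0,1]$;
\item[(R2)] $\vol(B_{2r})\le c\vol(B_r)$ for all large $r$.
\end{itemize}
It is \emph{self-similar} if there are compact identity neighbourhoods $V,V'$ and automorphisms $\alpha_r$ of $N$ with $\alpha_r(V)\subset B_r\subset\alpha_r(V')$ for all large $r$.
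\end{definition*}

Condition (R1) says that balls are roughly star-shaped, and (R2) follows from exact polynomial growth.

\begin{theorem}[Existence, general case]\label{thm:main}
For a regular metric $d$ on $N$ the following are equivalent:
\begin{enumerate}[(i)]
\item $N$ contains a non-periodic linearly repetitive colored Delone set.
\item $N$ contains a strongly aperiodic linearly repetitive Delone set.
\item The metric $d$ is self-similar and $\fn$ is defined over a number field.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:hom}
The group $N$ contains a non-periodic Delone set which is linearly repetitive for some regular metric if and only if $N$ is homogeneous and $\fn$ is defined over a number field. In this case there is such a set for every homogeneous metric.
\end{corollary}

For Riemannian and homogeneous metrics, the hulls of these sets are minimal and uniquely ergodic by \cite{BHP25}. On the other hand, in a characteristically nilpotent group every linearly repetitive Delone set has a period, whichever regular metric is used. Such groups exist from dimension seven on (see \cite{Co16}). The smallest example for Theorem~\ref{thm:riem} has dimension five. The Lie algebra with
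\[
[X_1,X_3]=X_4,\qquad [X_1,X_4]=[X_2,X_3]=X_5
\]
is rational and homogeneous, but not Carnot. So the corresponding group contains non-periodic linearly repetitive Delone sets for homogeneous metrics, and none for Riemannian metrics. In the positive direction, the theorems provide examples in groups without lattices.

The examples of \cite{BHP21} were shown there to be strongly aperiodic in the $2$-step case, and higher step was left open. Our proof settles this as well.

\begin{theorem}[Strong aperiodicity]\label{thm:strong}
If a colored Delone set in $N$ is linearly repetitive for a regular metric, then it is either strongly aperiodic or invariant under a non-trivial central element.
\end{theorem}

We next turn to the symbolic setting. By Gromov's theorem \cite{Gr81}, a finitely generated group of polynomial growth has a finite index subgroup which is a lattice in a simply connected nilpotent Lie group. We call the Lie algebra of the latter its \emph{Malcev Lie algebra}.

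\begin{theorem}[Existence in the symbolic setting]\label{thm:symb}
Let $\Gamma$ be an infinite finitely generated group of polynomial growth with a word metric. Then $\Gamma$ has a non-periodic linearly repetitive coloring by finitely many colors if and only if its Malcev Lie algebra is Carnot. In this case the coloring can be chosen strongly aperiodic.
\end{theorem}

Finally, we show that the obstruction is a phenomenon of polynomial growth.

\begin{theorem}[Existence in exponential growth]\label{thm:exp}
Let $G$ be a subgroup of finite index in the group of real points of a linear algebraic group defined over a real number field. If $G$ has exponential growth, then it contains a strongly aperiodic Delone set which is linearly repetitive for word metrics (equivalently, if $G$ is connected, for left-invariant Riemannian metrics).
\end{theorem}

This covers all non-compact connected linear semisimple groups. A non-periodic Delone set has unbounded pattern complexity, so the question of \cite{BHP21} about $\mathrm{SL}_2(\RR)$ has a positive answer. We make no claim about invariant measures in Theorem~\ref{thm:exp}. We also do not treat metrics violating (R1), or extensions of non-Carnot nilpotent groups by compact Lie groups.

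\medskip

The closest earlier result in the direction of necessity concerns periodic sets. Cornulier \cite{Co16} proved that $N$ has lattices of arbitrarily large systole, with covolume comparable to the volume of a ball of that radius, only if $N$ is Carnot. He passes to a limit lattice in the asymptotic cone and recognizes it as an abstract group. We also pass to a rescaled limit, but in our situation there is no subgroup to be recognized. The proofs have three ingredients.

\begin{itemize}
\item \emph{Repulsion.} Two occurrences of a patch of radius $r$ are at distance at least $\varepsilon r$. In $\RR^n$ this goes back to \cite{So98,Le04}. In $N$, local periods get conjugated as they are moved around, and we push them into the center by taking commutators. As in the Euclidean case \cite{AC11}, the occurrences of a patch then form a Delone set whose complexity is bounded independently of the scale.
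\item \emph{Rigidity.} Delone sets of uniformly bounded complexity cannot follow a degeneration of the group law (Theorem~\ref{thm:rigid}). This is the heart of the article. We combine shape deformations of tilings \cite{SW03,CS06} with averaging over an amenable group, in the spirit of the work of Shalom \cite{Sh04} and Sauer \cite{Sa06} on quasi-isometries. The same argument produces the number field. For Meyer sets, that arithmetic condition is due to Machado \cite{Ma20}.
\item \emph{A hierarchical construction.} We replace substitutions by a local rule which places, near each marker of one level, a catalogue of the patches of the level below (Theorem~\ref{thm:constr}). It is related to the marker constructions of Gao, Jackson and Seward \cite{GJS16}, but keeps the ratio of consecutive scales bounded.
\end{itemize}

Section~\ref{sec:prelim} collects facts on Delone sets and regular metrics, and deduces Theorem~\ref{thm:riem} and Corollary~\ref{cor:hom} from Theorem~\ref{thm:main}. Section~\ref{sec:rep} contains the repulsion property and the proof of Theorem~\ref{thm:strong}. In Section~\ref{sec:rigid} we prove the rigidity theorem and the necessity part of Theorem~\ref{thm:main}. The construction is carried out in Section~\ref{sec:constr}, and is applied in Section~\ref{sec:appl} to complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:exp}. Theorem~\ref{thm:symb} is proved in Section~\ref{sec:symb}.

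\section{Preliminaries on Delone sets and metrics}\label{sec:prelim}

\subsection{Colored Delone sets}
Let $G$ be a locally compact second countable group with an adapted metric. A \emph{colored Delone set} is a function $\Lambda:G\to\mathcal A\sqcup\{0\}$, with $\mathcal A$ finite, whose support is uniformly discrete and relatively dense. We also write $\Lambda$ for the support. Delone sets are the case of a single color. The group acts by $(g\Lambda)(x)=\Lambda(g^{-1}x)$, and the \emph{hull} of $\Lambda$ is its orbit closure in the Chabauty--Fell topology, taken color by color.

The \emph{patch of shape $S\subset G$ at $x$} is the function $\Lambda_{x,S}(y):=\Lambda(xy)$ on $S$. We abbreviate $\Lambda_{x,r}:=\Lambda_{x,B_r}$. We call $\Lambda$ \emph{linearly repetitive with constant $C\geq 1$} if for all $x,y\in G$ and $r\ge1$ there is $z\in yB_{Cr}$ with $\Lambda_{z,r}=\Lambda_{x,r}$. Up to the value of the constant this is the definition of \cite{BHP25}, and it suffices to check it for large $r$.

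If $\Lambda$ is linearly repetitive, then $\Lambda^{-1}\Lambda$ is locally finite. Consequently, every patch of bounded shape of an element of the hull is a patch of $\Lambda$.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}[(a)]
\item If a Lie group of positive dimension contains a strongly aperiodic linearly repetitive Delone set with two colors, then it contains one with a single color.
\item Let $H$ be a closed cocompact subgroup of a compactly generated group $G$, and equip both with word metrics. A colored Delone set $\Lambda\subset H$ is linearly repetitive in $H$ if and only if it is so in $G$. For such sets the same holds for non-periodicity and for strong aperiodicity.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $u$ close to $e$ with $u,u^2\notin\Lambda^{-1}\Lambda$, and let $\Lambda'$ consist of $\Lambda$ and the points $xu$ with $x\in\Lambda$ red. This is a Delone set, since $\Lambda'^{-1}\Lambda'$ is locally finite. A point $x\in\Lambda'$ lies in $\Lambda$ if and only if $xu^{-1}\notin\Lambda'$, and it is then red if and only if $xu\in\Lambda'$. So $\Lambda$ and $\Lambda'$ determine each other by local rules, and both properties carry over.

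(b) The inclusion $H\to G$ is a quasi-isometry. Every patch of radius $r$ is part of a patch of radius $r+O(1)$ at a point of $\Lambda$, and the latter can only occur at points of $\Lambda\subset H$. This gives the first claim. The hull in $G$ consists of the translates of the elements of the hull in $H$, and the stabilizer of a non-empty subset of $H$ lies in $H$. This gives the others.
\end{proof}

\subsection{Regular metrics}
We put $\ell:=\dim N$. Under our identification, Haar measure is Lebesgue measure, $g^t=tg$, and the product is given by the Baker--Campbell--Hausdorff (BCH) polynomial. We fix a Euclidean norm $\|\cdot\|$ on $\fn$.

\begin{lemma}[Rescaled norms]\label{lem:norms}
Let $d$ be regular. There are constants $c,r_0\ge1$ and Euclidean norms $\|\cdot\|_r$ on $\fn$ such that for all $s\ge r\ge r_0$:
\begin{enumerate}[(a)]
\item $B_r\subset\{X:\|X\|_r\le1\}\subset B_{cr}$;
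\item $c^{-1}(s/r)\|X\|_s\le\|X\|_r\le c(s/r)^c\|X\|_s$;
\item $\|[X,Y]\|_r\le c\|X\|_r\|Y\|_r$.
\end{enumerate}
In particular, if $r_i\to\infty$, then $|g_i|=O(r_i)$ if and only if $\|g_i\|_{r_i}$ is bounded, and $|g_i|=o(r_i)$ if and only if $\|g_i\|_{r_i}\to0$.
\end{lemma}

\begin{proof}
For large $r$ the closed convex hull $K_r$ of $B_r$ is a symmetric convex body. By the inverse BCH formula \cite{La54}, the sum $X+Y$ is a fixed product of rational powers of group words in $X$ and $Y$. Hence (R1) gives $|X+Y|\le c_1(|X|+|Y|+1)$. Carath\'eodory's theorem and (R1) then give $K_r\subset B_{c_2r}$.

By (R2), the ratio $\vol(K_{2r})/\vol(K_r)$ is therefore bounded. For nested symmetric convex bodies this implies $K_{2r}\subset c_3K_r$. Moreover $jK_r\subset K_{jr}$ for all integers $j\geq1$, since $|g^j|\le j|g|$. Let the unit ball of $\|\cdot\|_r$ be an ellipsoid between $K_r$ and $\ell K_r$, which exists by John's theorem. Then (a) and (b) follow.

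If $\|X\|_r,\|Y\|_r\le1$, then the polynomial $(t,t')\mapsto(tX)\cdot(t'Y)$ has degree at most $\ell$ and maps $[-1,1]^2$ into $B_{2cr}$. So its coefficients are bounded for $\|\cdot\|_r$, uniformly in $r$. One of them is $\frac12[X,Y]$, which proves (c) after increasing $c$.
\end{proof}

By (a) and (b), a regular metric is self-similar if and only if there are automorphisms $\alpha_r$ and a constant $c$ such that for all large $r$,
\begin{equation}\label{eq:selfsim}
c^{-1}\|X\|\le\|\alpha_rX\|_r\le c\|X\|\qquad(X\in\fn).
\end{equation}
In this case (b) also gives
\begin{equation}\label{eq:contract}
\|\alpha_s^{-1}\alpha_r\|=O(r/s)\qquad(s\geq r).
\end{equation}

\begin{proposition}\label{prop:metrics}
\begin{enumerate}[(a)]
\item Left-invariant Riemannian metrics and word metrics on $N$ are regular. They are self-similar if and only if $N$ is Carnot.
\item Homogeneous metrics are regular and self-similar. If $N$ has a self-similar regular metric, then $N$ is homogeneous.
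\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $(\fn_j)$ be the lower central series, write $\fn_j=V_j\oplus\fn_{j+1}$, and let $\delta_r$ be multiplication by $r^j$ on $V_j$. By Guivarc'h \cite{Gu73} there are compact identity neighbourhoods $V,V'$ with
\begin{equation}\label{eq:ballbox}
\delta_r(V)\subset B_r\subset\delta_r(V')\qquad\text{for all large }r.
\end{equation}
This implies (R1) and (R2). If $N$ is Carnot, then the $V_j$ can be chosen so that the $\delta_r$ are automorphisms. Conversely, if $d$ is self-similar, then $\delta_r^{-1}\alpha_r$ stays in a compact subset of $\GL(\fn)$. Any limit point is an isomorphism from $\fn$ to the bracket $\lim_{r\to\infty}\delta_r^{-1}[\delta_r\,\cdot,\delta_r\,\cdot]$. This is the associated graded Lie algebra, which is Carnot.

(b) A homogeneous metric satisfies $B_r=\delta_r(B_1)$ for a family of dilations $\delta_r$, which proves the first claim. If $d$ is self-similar, then $\fn$ has a contracting automorphism by \eqref{eq:contract}. The moduli of its eigenvalues define a positive grading.
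\end{proof}

Every homogeneous group has a homogeneous metric \cite{HS90}. Hence Theorem~\ref{thm:riem} and Corollary~\ref{cor:hom} follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:metrics}.

\section{Repulsion and return sets}\label{sec:rep}

Throughout this section $d$ is a regular metric on $N$, and $\Lambda$ is a colored Delone set which is linearly repetitive with constant $C$. We assume that no non-trivial central element fixes $\Lambda$.

\begin{proposition}[Repulsion]\label{prop:rep}
There are $\varepsilon>0$ and $r_1\geq r_0$ such that $r\ge r_1$, $g\ne e$ and $\Lambda_{xg,r}=\Lambda_{x,r}$ imply $|g|>\varepsilon r$.
\end{proposition}

\begin{proof}
Call $(x_i,g_i,r_i)$ a \emph{bad sequence} if $r_i\to\infty$, $g_i\ne e$, $|g_i|=o(r_i)$ and
\begin{equation}\label{eq:bad}
\Lambda(x_ig_iy)=\Lambda(x_iy)\qquad(y\in B_{r_i}).
\end{equation}
Suppose that there is a bad sequence. Choose one for which all $g_i$ lie in $\fn_j$, with $j$ as large as possible.

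We first show that $g_i$ is not central for large $i$. Suppose that $g=g_i$ is central and that $\rho:=\max\{1,|g|\}\le r_i/C$. Given $w\in N$, choose $z\in B_{C\rho}$ with $\Lambda_{x_iz,\rho}=\Lambda_{w,\rho}$. Then
\[
\Lambda(gw)=\Lambda(wg)=\Lambda(x_izg)=\Lambda(x_igz)=\Lambda(x_iz)=\Lambda(w).
\]
So $g$ fixes $\Lambda$, contrary to our assumption.

For large $i$ the centralizer $Z_i$ of $g_i$ is thus a proper linear subspace of $\fn$. By Lemma~\ref{lem:norms} there are $\eta,\theta\in(0,1)$ such that for all large $r$:
\begin{itemize}
\item $\|h\|_r\le2\eta$ implies $|h|\le r/2$;
\item $\|v\|_r\le\eta$ and $|u|\le C\theta r$ imply $\|v\cdot u-v\|_r<\eta$.
\end{itemize}
Let $v_i$ be orthogonal to $Z_i$ and of length $\eta$, both with respect to $\|\cdot\|_{r_i}$. By linear repetitivity there is $h_i\in v_iB_{C\theta r_i}$ with $\Lambda_{x_ih_i,\theta r_i}=\Lambda_{x_i,\theta r_i}$. Then $h_i\notin Z_i$ and $|h_i|\le r_i/2$.

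Put $g_i':=h_i^{-1}g_ih_i$ and $g_i'':=g_i^{-1}g_i'$. By Lemma~\ref{lem:norms}(c) we have $\|g_i'\|_{r_i}=O(\|g_i\|_{r_i})$, so $|g_i'|$ and $|g_i''|$ are $o(r_i)$. For large $i$ and $y\in B_{\theta r_i/2}$, using \eqref{eq:bad} and the choice of $h_i$ in turn, we get
\[
\Lambda(x_ig_i''y)=\Lambda(x_ig_i'y)=\Lambda(x_ih_ig_i'y)=\Lambda(x_ig_ih_iy)=\Lambda(x_ih_iy)=\Lambda(x_iy).
\]
Hence $(x_i,g_i'',\theta r_i/2)$ is a bad sequence with $g_i''\in\fn_{j+1}\setminus\{e\}$. This contradicts the choice of $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Suppose that no non-trivial central element fixes $\Lambda$, and that $g\neq e$ fixes an element $\Pi$ of the hull. For each $r$ the patch $\Pi_{e,r+|g|}$ occurs in $\Lambda$ at some $x$, and then $\Lambda_{xg,r}=\Lambda_{x,r}$. So $|g|>\varepsilon r$ for all large $r$, which is absurd.
\end{proof}

We now consider the \emph{return sets} $D_r:=\{x\in N:\Lambda_{x,r}=\Lambda_{e,r}\}$.

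\begin{corollary}\label{cor:return}
For large $r$, distinct points of $D_r$ are at distance greater than $\varepsilon r$, and $D_rB_{Cr}=N$. For each $t\geq 1$, the cardinality of $D_r^{-1}D_r\cap B_{tr}$ is bounded independently of $r$.
\end{corollary}

\begin{proof}
Only the last claim needs proof. Let $x,xg\in D_r$ with $|g|\le tr$. The patch $\Lambda_{x,(t+1)r}$ occurs at some $z\in B_{C(t+1)r}$. Then $z$ and $zg$ lie in $D_r\cap B_{2C(t+1)r}$. This set is $\varepsilon r$-separated, so its cardinality is bounded in terms of $t$ by (R2).
\end{proof}

\section{An abstract rigidity theorem}\label{sec:rigid}

\subsection{Statement of the theorem}
Let $\mathcal N$ be the set of nilpotent Lie brackets on $\RR^\ell$. It is a real algebraic set defined over $\QQ$, on which $\GL_\ell(\RR)$ acts by $(T\cdot\nu)(u,u')=T\nu(T^{-1}u,T^{-1}u')$. For $\nu\in\mathcal N$ let $N_\nu$ be $\RR^\ell$ with the BCH product $*_\nu$. This product is a polynomial with rational coefficients in $\nu$ and the two factors.

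\begin{theorem}[Rigidity under uniformly finite local complexity]\label{thm:rigid}
Let $\mu_i\to\mu$ in $\mathcal N$ and let $D_i\subset N_{\mu_i}$. Assume that there are $\varepsilon,R>0$ such that, with products taken in $N_{\mu_i}$,
\begin{itemize}
\item[(D1)] $\|g\|\ge\varepsilon$ for all non-zero $g\in D_i^{-1}D_i$;
\item[(D2)] $D_i\cdot\{x:\|x\|\le R\}=N_{\mu_i}$;
\item[(D3)] $\sup_i\#\{g\in D_i^{-1}D_i:\|g\|\le t\}<\infty$ for every $t>0$.
\end{itemize}
Then for infinitely many $i$ there is $T_i$ with $\|T_i-\id\|\le\frac12$ and $\mu_i=T_i\cdot\mu$. Moreover, $\mu$ is defined over a number field.
\end{theorem}

\subsection{Barycenters}
We need the center of mass of Buser and Karcher \cite{BK81}, together with its dependence on the bracket.

\begin{lemma}\label{lem:bary}
Let $y_1,\dots,y_h\in N_\nu$, and let $\chi_1,\dots,\chi_h\geq 0$ have sum $1$. There is a unique $b\in N_\nu$ with $\sum_j\chi_j\cdot(b^{-1}*_\nu y_j)=0$. It is equivariant under left translations and is given by a polynomial in $\nu$, the $\chi_j$ and the $y_j$.
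\end{lemma}

\begin{proof}
Denote the sum by $F(b)$. If $z$ lies in the $j$-th term of the lower central series of $\nu$, then $F(b*_\nu z)\equiv F(b)-z$ modulo the next term. This gives uniqueness, and hence equivariance. It also shows that $\ell$ iterations of $b\mapsto b*_\nu F(b)$, starting from $0$, produce the solution.
\end{proof}

\subsection{Proof of the rigidity theorem}
Products without a subscript are taken in $N_\mu$.

\medskip
\emph{Step 1: An algebraic set of deformations.}
After passing to a subsequence, $D_i$ converges in the Chabauty--Fell topology to a set $D$. It satisfies (D1) and (D2) in $N_\mu$. For each $p\in D$ fix $p_i\in D_i$ with $p_i\to p$. Put $O_p:=p\cdot\{x:\|x\|<2R\}$, and call $p,q\in D$ \emph{neighbours} if $O_p\cap O_q\neq\emptyset$; we allow $p=q$. The number of neighbours of a point is bounded, and there is $t$ with $\|p^{-1}q\|<t$ for all neighbours $p,q$.

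By (D3) we can list the elements of $D_i^{-1}D_i$ of norm at most $t$ as $v_{i,1},\dots,v_{i,h}$, with repetitions and with $h$ independent of $i$. Pass to a diagonal subsequence such that $v_{i,j}\to v_j$ for each $j$, and such that every pair of neighbours has a label $j(p,q)\in\{1,\dots,h\}$ with
\[
p_i^{-1}*_{\mu_i}q_i=v_{i,j(p,q)}\qquad\text{for all large }i.
\]
Then $v_{j(p,q)}=p^{-1}q$. Let $\mathcal V$ be the set of all $\xi=(\nu,w_1,\dots,w_h)\in\mathcal N\times(\RR^\ell)^h$ such that
\begin{equation}\label{eq:triangle}
w_{j(p,p')}*_\nu w_{j(p',q)}=w_{j(p,q)}\qquad\text{for all mutual neighbours }p,p',q.
\end{equation}
As there are finitely many labels, this is a finite system of equations over $\QQ$. In particular $(\mu_i,v_{i,1},\dots,v_{i,h})\in\mathcal V$ for all large $i$, and these points converge to $\xi_0:=(\mu,v_1,\dots,v_h)\in\mathcal V$.

\medskip
\emph{Step 2: Each deformation defines a flat connection.}
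Let $\chi\geq0$ be a smooth function with compact support in $\{\|x\|<2R\}$ which is positive on $\{\|x\|\le R\}$. Put $\chi_q(x):=\chi(q^{-1}x)/\sum_{p\in D}\chi(p^{-1}x)$. For $\xi=(\nu,w)\in\mathcal V$ and $x\in O_p$, let $f_p^\xi(x)\in N_\nu$ be the barycenter of the points
\[
w_{j(p,q)}*_\nu(q^{-1}x)\quad\text{with weights }\chi_q(x),
\]
where $q$ runs through the neighbours of $p$. By \eqref{eq:triangle} and equivariance of the barycenter, $f_p^\xi=w_{j(p,p')}*_\nu f_{p'}^\xi$ on $O_p\cap O_{p'}$. Therefore the pull-backs of the left-invariant Maurer--Cartan form of $N_\nu$ under the maps $f^\xi_p$ fit together to an $\RR^\ell$-valued $1$-form $\omega^\xi$ on $N_\mu$. It satisfies
\begin{equation}\label{eq:MC}
d\omega^\xi(X,Y)=-\nu(\omega^\xi X,\omega^\xi Y).
\end{equation}

Using the left-invariant frame of $N_\mu$, we regard $\omega^\xi(x)$ as an $\ell\times\ell$ matrix. Since $f_p^{\xi_0}(x)=p^{-1}x$, we have $\omega^{\xi_0}(x)=\id$. By Lemma~\ref{lem:bary}, $f_p^\xi(x)$ is one of finitely many polynomials in $\xi$, the numbers $\chi_q(x)$ and the vectors $q^{-1}x$. So on $O_p$ the matrix $\omega^\xi(x)$ is a polynomial in $\xi$ of bounded degree. Its coefficients, and their left-invariant derivatives of any given order, are bounded uniformly in $x$ and $p$. In particular, there is a neighbourhood $\mathcal V_0$ of $\xi_0$ in $\mathcal V$ on which $\|\omega^\xi(x)-\id\|\le\frac12$ for all $x$.

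\medskip
\emph{Step 3: Averaging.}
Let $\xi_s=(\nu_s,w_s)$, $s\in[0,s_0]$, be a smooth path in $\mathcal V_0$ starting at $\xi_0$. We claim that
\begin{equation}\label{eq:path}
\nu_s=T_s\cdot\mu\quad\text{with }T_s\to\id\text{ as }s\to0.
\end{equation}
Fix $s$, write $\omega=\omega^{\xi_s}$ and $\nu=\nu_s$, and denote derivatives with respect to $s$ by a dot. For $u\in\RR^\ell$ let $\hat u$ be the vector field with $\omega(\hat u)=u$. It is bounded for a left-invariant Riemannian metric, and hence complete. By \eqref{eq:MC} we have $[\hat u,\hat u']=\widehat{\nu(u,u')}$. By Palais' theorem \cite{Pa57}, these fields therefore integrate to an action of $N_\nu$ on the manifold $N_\mu$.

Since $N_\nu$ is amenable, there is a mean $\av$ on the bounded continuous functions on $N_\mu$ which is invariant under this action. If $F$, $\hat uF$ and $\hat u\hat uF$ are bounded, then the difference quotients of $F$ along the flow of $\hat u$ converge uniformly, so $\av(\hat uF)=0$.

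Define a matrix-valued function $a$ by $a(x)u:=\dot\omega(\hat u)(x)$. By Step~2 it is bounded, uniformly in $s$, and so are its derivatives. Differentiate \eqref{eq:MC} with respect to $s$, and then insert $\hat u$ and $\hat u'$. This yields
\[
\hat u(au')-\hat u'(au)-a\nu(u,u')=-\dot\nu(u,u')-\nu(au,u')-\nu(u,au').
\]
The first two terms have mean zero. Hence the constant matrix $\bar a:=\av(a)$ satisfies
\begin{equation}\label{eq:cobound}
\dot\nu(u,u')=\bar a\,\nu(u,u')-\nu(\bar au,u')-\nu(u,\bar au').
\end{equation}
Let $\bar a_s$ be the solution of the linear system \eqref{eq:cobound} of least Hilbert--Schmidt norm. It is a bounded Borel function of $s$. Let $T_s$ solve $\dot T_s=\bar a_sT_s$ with $T_0=\id$. Then $T_s\cdot\mu$ and $\nu_s$ solve the same linear differential equation \eqref{eq:cobound} with the same initial value. This proves \eqref{eq:path}.

\medskip
\emph{Step 4: Conclusion.}
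Let $\mathcal V_1$ be the set of all $(\nu,w)\in\mathcal V$ such that $\nu=T\cdot\mu$ for some $T$ with $\|T-\id\|\le\frac12$. It is semi-algebraic by the Tarski--Seidenberg theorem. Suppose that it is not a neighbourhood of $\xi_0$ in $\mathcal V$. Then the curve selection lemma \cite[Proposition~8.1.13]{BCR98} provides an analytic path starting at $\xi_0$ with $\xi_s\in\mathcal V\setminus\mathcal V_1$ for $s>0$. This contradicts \eqref{eq:path}.

So $\mathcal V_1$ is a neighbourhood of $\xi_0$. It contains $(\mu_i,v_{i,1},\dots,v_{i,h})$ for all large $i$ in our subsequence, which is the first assertion. Since $\mathcal V$ is defined over $\QQ$, Tarski's transfer principle shows that points with algebraic coordinates are dense in $\mathcal V$. One of them lies in $\mathcal V_1$, which gives the second assertion. \qed

\subsection{Self-similarity from linear repetitivity}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)$\Rightarrow$(iii)]
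Choose linear isometries $\iota_r:\RR^\ell\to(\fn,\|\cdot\|_r)$, and let $\mu_r\in\mathcal N$ be the pull-back of the bracket of $\fn$ under $\iota_r$. The family $(\mu_r)$ is bounded by Lemma~\ref{lem:norms}(c). By Corollary~\ref{cor:return} and Lemma~\ref{lem:norms}, the sets $\iota_r^{-1}(D_r)$ satisfy (D1)--(D3) uniformly for large $r$. Put
\[
\tau(r):=\inf\big\{\|T\|+\|T^{-1}\|:\ T\cdot\mu_{r_0}=\mu_r\big\}<\infty.
\]
Every sequence $r_i\to\infty$ has a subsequence along which $\mu_{r_i}$ converges. By Theorem~\ref{thm:rigid}, the limit is isomorphic to $\fn$ and defined over a number field, and $\tau(r_i)$ is bounded along a further subsequence. Hence $\limsup_{r\to\infty}\tau(r)<\infty$. If $T_r$ realizes $\tau(r)$ up to a factor $2$, then the automorphisms $\alpha_r:=\iota_rT_r\iota_{r_0}^{-1}$ satisfy \eqref{eq:selfsim}.
\end{proof}

\section{An abstract existence theorem}\label{sec:constr}

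\subsection{Statement of the theorem}
We treat the nilpotent and the exponential case together. Let $G=N\rtimes A$, where $A\cong\ZZ^k$ is written multiplicatively and $k\ge0$. Fix an adapted metric on $G$ and an odd integer $L\ge7$. Let $\pi:G\to A$ be the projection and $|\cdot|_\infty$ the maximum norm on $A$. Put
\begin{gather*}
A_n:=\{a^{L^n}:a\in A\},\qquad G_n:=A_nN,\qquad Q_n:=\{a\in A:|a|_\infty<L^n/2\},\\
I_n:=\{a\in A_n:|a|_\infty\le L^n\},\qquad J_n:=A_n\cap Q_{n+1}.
\end{gather*}
Then $\#I_n=3^k$ and $I_n^3\subset J_n$. The decompositions $G=G_nQ_n$, $G_n=G_{n+1}J_n$ and $Q_{n+1}=J_nQ_n$ are unique. For Theorems~\ref{thm:main} and~\ref{thm:symb} only the case $k=0$ is needed, in which $G_n=N$ and $Q_n=I_n=J_n=\{e\}$.

A \emph{gauge} is a symmetric convex body $U\subset\fn$ with $[U,U]\subset U$. Every bounded symmetric identity neighbourhood \emph{generates} a gauge, namely the closed convex hull of its elements and all their iterated brackets. Powers $U^j$ are taken in the group. By the BCH formula, $U^j$ lies in a multiple of $U$ that depends only on $j$ and $\ell$. Comparing volumes, we find $\kappa=\kappa(\ell)$ such that $U^{85}$ contains at most $\kappa$ points $x$ for which the sets $xU$ are disjoint. Put $q:=180\cdot3^k\kappa$.

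\begin{theorem}[Hierarchical construction]\label{thm:constr}
Let $U_n$ be gauges and let $M_n\subset N$ be locally finite symmetric sets containing $e$. Put $\widehat M_n:=\bigcup_{a\in J_n}aM_na^{-1}$. Assume that for all large $n$:
\begin{itemize}
\item[(H1)] $aU_n^qa^{-1}\subset U_{n+1}$ for all $a\in Q_{n+1}$.
\item[(H2)] $\widehat M_n^5\subset M_{n-1}$ and $M_n\cdot\bigcap_{i\in I_n}iU_ni^{-1}=N$.
\item[(H3)] There is a set $T_n\subset M_n\cap U_{n+1}$ containing $e$ such that the sets $tI_nU_n^q$, $t\in T_n$, are pairwise disjoint and
$\#T_n>\big(2\,\#(\widehat M_n^3\cap U_n^q)\big)^q$.
\item[(H4)] $Q_nB_{r_n}\subset I_nU_nQ_n$ and $Q_n\cup U_n\subset B_{cr_n}$, where $c$ is a constant, $r_n\to\infty$ and $r_{n+1}\le cr_n$.
\end{itemize}
Then for some $n$ the set $AM_n$ contains a Delone set in $G$ with two colors which is linearly repetitive and strongly aperiodic.
\end{theorem}

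We fix $n_0$ such that the hypotheses hold for all $n\ge n_0-1$. From now on $n\ge n_0$.

\subsection{Nets and their refinement}
Define a left-invariant metric on $G_n$ by
\[
\rho_n(x,y):=\min\{j\geq0:x^{-1}y\in U_n^j\},
\]
with value $\infty$ if $\pi(x)\ne\pi(y)$. A subset of $G_n$ is \emph{separated} if distinct points have $\rho_n$-distance greater than $10$. It is \emph{$j$-dense} in a set if every point of that set is within $\rho_n$-distance $j$ of it. For $y\in G_n$ write $y=\bar yb$ with $\bar y\in G_{n+1}$ and $b\in J_n$. By (H1),
\begin{equation}\label{eq:scale}
\rho_n(y,y')\le q\quad\Longrightarrow\quad\rho_{n+1}(\bar y,\bar y')\le1.
\end{equation}
An \emph{$n$-net} is a separated subset of $A_nM_{n-1}$ which is $80$-dense in $G_n$ and whose points are colored red or blue. We are going to define a map $\Phi_n$ from $(n+1)$-nets to $n$-nets.

\medskip
\emph{The template.}
Let $P$ be a maximal separated subset of $M_n$ containing $e$. By (H2) it is $11$-dense in $N$. So we can choose $s\in P$ with $0<\rho_n(e,s)\le23$ and $s'\in P$ with $24\le\rho_n(e,s')\le46$.

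Put $R_n:=I_nU_n^{85}$. A \emph{plain pattern} is a separated subset $X$ of $I_n(\widehat M_n^3\cap U_n^{85})$ which is $21$-dense in $I_nU_n^{64}$. It has at most $\kappa$ points in each of $3^k$ cosets of $N$. By (H3) we can therefore assign distinct elements $t_X\in T_n\setminus\{e\}$ to the plain patterns. The \emph{template} is
\[
S:=\Big(J_nP\setminus\bigcup_Xt_XI_nU_n^{95}\Big)\cup\bigcup_Xt_XX.
\]
By (H3) it is separated, contains $e,s,s'$, and satisfies $S\cap t_XR_n=t_XX$. It is $63$-dense in $J_nN$. Indeed, a point within $11$ of a removed point lies in some $t_XI_nU_n^{106}$, hence within $42$ of $t_XI_nU_n^{64}$, hence within $63$ of $t_XX$.

\medskip
\emph{The selection rule.}
Let $D$ be an $(n+1)$-net. A \emph{candidate} is a pair $(m,y)$ with $m\in D$ and $y\in mS$ such that
\[
\rho_{n+1}(m,\bar y)\le81\qquad\text{and}\qquad\rho_{n+1}(m',\bar y)>4\ \text{ for all }m'\in D\setminus\{m\}.
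\]
If $y\in G_n$ and $m\in D$ is closest to $\bar y$, then all other points of $D$ are at distance at least $6$ from $\bar y$. Hence, by \eqref{eq:scale},
\begin{equation}\label{eq:cand}
(m,y')\text{ is a candidate whenever }y'\in mS\text{ and }\rho_n(y,y')\le q.
\end{equation}

Two distinct candidates $(m,y)$ and $(m',y')$ \emph{conflict} if $\rho_n(y,y')\le10$. In this case $m\ne m'$ and $\pi(m)=\pi(m')$. As $N$ is torsion-free nilpotent, it has a left-invariant total order. We fix one, and write $m'<m$ if $m^{-1}m'<e$. We \emph{accept} a candidate $(m,y)$ if it conflicts with no accepted candidate $(m',y')$ with $m'<m$.

This recursion terminates. For consider a chain of successively conflicting candidates which starts at $(m,y)$ and has decreasing first entries. Since $10\kappa\le q$, by \eqref{eq:scale} its first $\kappa+1$ terms would give $\kappa+1$ distinct points of $D$ within distance $82$ of $\bar y$. So the chain has at most $\kappa$ terms.

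Let $\Phi_n(D)$ be the set of all $y$ such that some $(m,y)$ is accepted. A candidate $(m,y)$ with $\rho_{n+1}(m,\bar y)\le3$ has no conflicts, and no other candidate $(m',y')$ with $m'\neq m$ has $\rho_{n+1}(m,\bar y')\le 4$. Every $y\in mS$ with $\rho_{n+1}(m,\bar y)\le3$ gives a candidate. Thus
\begin{equation}\label{eq:core}
\Phi_n(D)\cap mU_{n+1}^3J_n=mS\cap mU_{n+1}^3J_n\qquad(m\in D).
\end{equation}
In particular $\Phi_n(D)$ contains $m$, $ms$ and $ms'$ for all $m\in D$. We color the points $ms$ red, let the points $m$ keep their colors, and color all other points blue.

\begin{lemma}\label{lem:refine}
Let $D$ be an $(n+1)$-net and $D':=\Phi_n(D)$.
\begin{enumerate}[(a)]
\item $D'$ is an $n$-net.
\item For $z\in G_{n+1}$ and $b\in J_n$, the value $D'(zb)$ is a function of $b$ and of the patch of $D$ of shape $U_{n+1}^{82}$ at $z$.
\item For $x\in G$, the value $D(x)$ is a function of $D'(x)$, $D'(xs)$ and $D'(xs^2)$.
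\item For every $g\in A_nM_n$ there are a color and an element $w\in U_{n+1}^2J_n$ such that $D'_{g,R_n}=D'_{mw,R_n}$ for all $m\in D$ of this color.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Accepted candidates do not conflict, so $D'$ is separated. Every candidate is within $10$ of an accepted one, so $D'$ is $73$-dense by \eqref{eq:cand}. Since $D\subset A_{n+1}M_n$, we have
\begin{equation}\label{eq:arith}
DJ_nP\subset A_n\widehat M_n^2\qquad\text{and}\qquad Dt_XX\subset A_n\widehat M_n^5.
\end{equation}
By (H2) it follows that $D'\subset A_nM_{n-1}$.

(b) All rules are invariant under left translation by $G_{n+1}$. By the bound on the length of chains, acceptance at $y=zb$ depends only on the candidates $(m',y')$ with $\rho_n(y,y')\le q$. By \eqref{eq:scale} these are determined by the given patch, and so is the color of $y$.

(c) We claim that $x\in D$ if and only if $xs$ is red in $D'$ and $xs^2$ is not. If $x\in D$, then $xs$ is red. Moreover $xs^2$ is not red, because neither $xs$ nor $xs^2$ lies in the separated set $D$. Conversely, if $xs$ is red and $x\notin D$, then $xs\in D$, so $xs^2$ is red. Finally, points of $D$ keep their colors.

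(d) Suppose first that $gR_n$ meets $mT_nI_nU_n^{95}$ for some $m\in D$. Then $w:=m^{-1}g$ lies in $T_nI_nU_n^{180}I_n$. By (H1) and $I_n^3\subset J_n$, we get $w\in U_{n+1}^2J_n$ and $wR_n\subset U_{n+1}^3J_n$. The claim now follows from \eqref{eq:core}, with the color of $m$.

Otherwise all points of $D'\cap gR_n$ are blue, since $e\in T_n$, and they lie in $DJ_nP$. We show that $X:=g^{-1}D'\cap R_n$ is a plain pattern. By \eqref{eq:arith} and $g\in A_nM_n$, it is contained in $I_n(\widehat M_n^3\cap U_n^{85})$. Given $y\in gI_nU_n^{64}$, let $m\in D$ be closest to $\bar y$, and choose $y'\in mJ_nP$ within $11$ of $y$. Then $y'\in gR_n$, so $m^{-1}y'$ was not removed in forming $S$. By \eqref{eq:cand}, $(m,y')$ is a candidate. Hence there is a point of $D'$ within $21$ of $y$, and it lies in $gR_n$.

So $X$ is plain. Since $t_XR_n\subset U_{n+1}^2J_n$, by \eqref{eq:core} the patch occurs at $mt_X$ for every $m\in D$.
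\end{proof}

\subsection{Proof of the existence theorem}
The set $A_nP$, with any coloring, is an $n$-net. As $M_{n-1}$ is locally finite, the $n$-nets form a compact set for the product topology, and $\Phi_n$ is continuous by Lemma~\ref{lem:refine}(b). Hence there are $n$-nets $D_n$ with $D_n=\Phi_n(D_{n+1})$ for all $n\ge n_0$. We show that the colored Delone set $\Lambda:=D_{n_0}$ has the required properties.

\medskip
\emph{Linear repetitivity.}
By induction on $n$, using Lemma~\ref{lem:refine}(b) and \eqref{eq:scale}, the value $\Lambda(za)$ for $z\in G_n$ and $a\in Q_n$ is a function of $a$ and of the patch of $D_n$ of shape $U_n^{83}$ at $z$. Therefore, for $g\in G_n$, the patch of $D_n$ of shape $R_n$ at $g$ determines the patch of $\Lambda$ of shape $I_nU_n^2Q_n$ at $g$.

Let $x\in G$, let $r$ be large, and let $n$ be minimal with $r_n\ge r$. Then $r_n,r_{n+1},r_{n+2}=O(r)$. By (H2) we can write $x=gua$ with $g\in A_nM_n$, $u\in\bigcap_{i\in I_n}iU_ni^{-1}$ and $a\in Q_n$. By (H4) we have $xB_r\subset gI_nU_n^2Q_n$. Lemma~\ref{lem:refine}(d) now shows that
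\[
\Lambda_{x,r}=\Lambda_{mwua,r}\qquad\text{for all }m\in D_{n+1}\text{ of a suitable color},
\]
where $|wua|=O(r)$ by (H4). Every point of $G$ lies in $D_{n+2}U_{n+2}^{80}Q_{n+2}$, and so is within distance $O(r)$ of some $m''\in D_{n+2}$. The set $m''U_{n+1}^{46}$ contains a red and a blue point of $D_{n+1}$. Hence the patch $\Lambda_{x,r}$ occurs within distance $O(r)$ of every point.

\medskip
\emph{Strong aperiodicity.}
By Lemma~\ref{lem:refine}(c) there are finite sets $F_n$ such that $D_n(x)$ is a function of $\Lambda_{x,F_n}$. Suppose that $g\neq e$ fixes an element of the hull. For each $n$ there is then $z\in G$ with $\Lambda(zgy)=\Lambda(zy)$ for all $y\in Q_nU_n^{80}F_n$. Choose $a\in Q_n$ and $u\in U_n^{80}$ with $zau\in D_n$. Then also $zgau\in D_n$, and therefore
\[
\pi(g)\in A_n\qquad\text{and}\qquad u^{-1}a^{-1}gau\notin U_n.
\]
As $n$ is arbitrary, $g\in N$. The sets $U_n$ increase and exhaust $N$ by (H1). So for $j:=3^{80}$ and large $n$ we have $g^j\in U_{n-1}$, whence $a^{-1}ga\in j^{-1}U_n$ by (H1). Since $U_n$ is a gauge, conjugation by an element of $U_n$ maps $U_n$ into $3U_n$. Thus $u^{-1}a^{-1}gau\in U_n$, a contradiction. \qed

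\section{Two applications}\label{sec:appl}

\subsection{Arithmetic preliminaries}
Let $F\subset\RR$ be a number field with ring of integers $\Oo$. We are free to enlarge $F$, and assume that $F\neq\QQ$. Let $\Oo(\varepsilon)$ be the set of all $x\in\Oo$ with $|\sigma(x)|\le\varepsilon$ for every embedding $\sigma:F\to\mathbb C$ other than the inclusion. This is a model set, and hence a Delone set, in $\RR$ \cite{Me72}. By Dirichlet's unit theorem there is a unit $\lambda>1$ with $|\sigma(\lambda)|<1$ for all these $\sigma$. Multiplying $\Oo(1)$ by powers of $\lambda$, we find $c$ such that
\begin{equation}\label{eq:dense}
\Oo(\varepsilon)\text{ is }c\varepsilon^{-c}\text{-dense in }\RR\qquad(0<\varepsilon\le1).
\end{equation}

Let $\fn$ be defined over $F$. A basis $X_1,\dots,X_\ell$ over $F$ is \emph{triangular} if it is adapted to a central series. After multiplying it by an integer, we always assume that the BCH polynomial has coefficients in $\Oo$. In these coordinates $(x^{-1}y)_i=y_i-x_i+P_i(x_1,y_1,\dots,x_{i-1},y_{i-1})$ for polynomials $P_i$. Choosing one coordinate after the other, we see that if $S_i$ is $\rho_i$-dense in $\RR$ for each $i$, then
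\begin{equation}\label{eq:triang}
\Big(\prod_iS_i\Big)\cdot\Big(\prod_i[-\rho_i,\rho_i]\Big)=N.
\end{equation}

We also use the following standard fact \cite{BT65}. If $\mathbf H$ is a linear algebraic group over $F$, then after enlarging $F$ it contains an $F$-subgroup $\mathbf V\rtimes\mathbf T$ whose real points are cocompact in $\mathbf H(\RR)$, where $\mathbf V$ is unipotent and $\mathbf T$ is an $F$-split torus. (Take a maximal connected split solvable subgroup over the real closed field $\RR\cap\overline\QQ$; it remains maximal over $\RR$.) We denote by $A_{\mathbf T}\cong\ZZ^{\dim\mathbf T}$ the lattice in $\mathbf T(\RR)$ formed by the values at $\lambda$ of the cocharacters of $\mathbf T$. On each weight space of a representation, its elements act by integer powers of $\lambda$.

\subsection{Self-similar metrics on nilpotent groups}\label{sec:nilconstr}
Assume that $d$ is regular and self-similar, and that $\fn$ is defined over $F$. Choose $\mathbf V\rtimes\mathbf T$ as above in $\Aut(\fn)$, and a triangular basis of $\fn$ consisting of weight vectors for $\mathbf T$. Put $M:=\Oo(1)^\ell\subset N$. This set is relatively dense by \eqref{eq:triang}, and $M^5\subset\Oo(c)^\ell$ for some $c$.

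\begin{lemma}\label{lem:approx}
There are $\delta>0$ and a compact set $\mathcal K\subset\Aut(\fn)$ such that every automorphism $\psi$ with $\|\psi^{-1}\|\le\delta$ can be written as $\psi=\psi'\beta$ with $\beta\in\mathcal K$ and $\psi'(M^5)\subset M$.
\end{lemma}

\begin{proof}
Choose a triangular basis $(Y_i)$ of the Lie algebra of $\mathbf V$ consisting of matrices with entries in $\ell!\,\Oo$. The elements $\exp(\sum_ix_iY_i)$ with $x_i\in\Oo(1)$ have entries in $\Oo(c')$ for some $c'$. By \eqref{eq:triang} they are relatively dense in $\mathbf V(\RR)$. Hence every automorphism is of the form $\psi=tv\beta$, where $t\in A_{\mathbf T}$, $v$ is one of these elements, and $\beta$ lies in a fixed compact set $\mathcal K$.

Now $v(M^5)\subset\Oo(c'')^\ell$ for a constant $c''$, and $t$ is diagonal with entries $\lambda^{j_1},\dots,\lambda^{j_\ell}$. These are also the eigenvalues of $tv$, and $\|(tv)^{-1}\|=O(\delta)$. If $\delta$ is small, then all $j_i$ are so large that $\lambda^{j_i}\Oo(c'')\subset\Oo(1)$. So we can take $\psi':=tv$.
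\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (iii)$\Rightarrow$(ii)]
We apply Theorem~\ref{thm:constr} with $k=0$. Choose a gauge $U$ with $MU=N$. Choose a finite set $T\subset M$ containing $e$, of cardinality greater than $(2\,\#(M^3\cap U^q))^q$, such that the sets $tU^q$ with $t\in T$ are disjoint.

Let $\alpha_r$ be as in \eqref{eq:selfsim}, and let $\Theta$ be large. We construct automorphisms $\phi_n=\alpha_{\Theta^n}\beta_n^{-1}$ with $\beta_n\in\mathcal K$ inductively, starting with an arbitrary $\beta_1\in\mathcal K$. By \eqref{eq:contract}, the inverse of $\phi_n^{-1}\alpha_{\Theta^{n+1}}$ has norm $O(1/\Theta)$. By Lemma~\ref{lem:approx} we can thus write $\phi_n^{-1}\alpha_{\Theta^{n+1}}=\psi_n\beta_{n+1}$ with $\psi_n(M^5)\subset M$, and we put $\phi_{n+1}:=\phi_n\psi_n$. Since $\|\psi_n^{-1}\|=O(1/\Theta)$, we have $U^q\cup T\subset\psi_n(U)$ for all $n$ if $\Theta$ is large enough.

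The sets $U_n:=\phi_n(U)$, $M_n:=\phi_n(M)$ and $T_n:=\phi_n(T)$ now satisfy (H1)--(H3). By \eqref{eq:selfsim} and Lemma~\ref{lem:norms} there is $c$ with $B_{\Theta^n/c}\subset U_n\subset B_{c\Theta^n}$ for large $n$, which gives (H4). The claim follows from Theorem~\ref{thm:constr} and Lemma~\ref{lem:transfer}(a).
\end{proof}

Since (ii)$\Rightarrow$(i) is trivial, this completes the proof of Theorem~\ref{thm:main}.

\subsection{Algebraic groups of exponential growth}
Let $G$ be as in Theorem~\ref{thm:exp}, and choose $\mathbf V\rtimes\mathbf T$ as above. Put $N:=\mathbf V(\RR)$ and $A:=A_{\mathbf T}$. The subgroup $N\rtimes A$ is cocompact in $G$. By Lemma~\ref{lem:transfer} it suffices to verify the hypotheses of Theorem~\ref{thm:constr} for this subgroup with a word metric. It has exponential growth, so $\mathbf T$ has a non-zero weight on $\fn$. Below, $c$ denotes constants which may change from line to line, but which do not depend on $L$ or $n$.

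Let $\fe$ be the subalgebra generated by the weight spaces of non-zero weight. It is normalized by the zero weight space, so it is an ideal, and $A$ acts trivially on $\fn/\fe$. Choose a triangular basis of weight vectors which is adapted to the series
\[
\fn\supseteq\fn_2+\fe\supseteq\fn_3+\fe\supseteq\dots\supseteq\fe\supseteq[\fn,\fe]\supseteq[\fn,[\fn,\fe]]\supseteq\cdots.
\]
For $X_i\notin\fe$ let $d_i$ be the largest $j$ with $X_i\in\fn_j+\fe$. Define
\[
\Bx(r):=\big\{x\in N:\ |x_i|\le r^{d_i}\text{ if }X_i\notin\fe,\quad |x_i|\le\exp(r)\text{ if }X_i\in\fe\big\}.
\]
The following description of balls is a special case of the theory of the exponential radical \cite{Os02}.

\begin{lemma}\label{lem:box}
For large $r$ we have $\Bx(r/c)\subset B_r\cap N\subset\Bx(cr)$, and the gauge generated by $\Bx(r)$ is contained in $\Bx(cr)$.
\end{lemma}

\begin{proof}
Let $g\in B_r\cap N$. Applying the homomorphism $N\rtimes A\to N/\fe$ and \eqref{eq:ballbox}, we obtain the bounds on the coordinates outside $\fe$. Moreover, $g$ is a product of at most $r$ elements of norm at most $\exp(cr)$, so $\|g\|\le\exp(cr)$.

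Conversely, let $g\in\Bx(r)$. By \eqref{eq:ballbox} there is $h\in B_{cr}\cap N$ with $h^{-1}g\in\fe$, and then $\|h^{-1}g\|\le\exp(cr)$. An element of $\fe$ of norm at most $\exp(cr)$ is a product of boundedly many elements $tX_i$, where $X_i$ has non-zero weight and $|t|\le\exp(cr)$. To see this, lift it to the free nilpotent group on these generators and apply a dilation. Each factor is a conjugate of a bounded element by some $a\in A$ with $|a|_\infty\le cr$. Hence $|g|\le cr$.

The last claim follows from $[\Bx(r),\Bx(r)]\subset\Bx(cr)$.
\end{proof}

For $\varepsilon,\eta>0$ let $M(\varepsilon,\eta)$ be the set of all $x\in N$ whose coordinates of weight zero lie in $\Oo(\varepsilon)$ and whose other coordinates lie in $\Oo(\eta)$. In a coordinate of non-zero weight of the BCH polynomial, each monomial contains a variable of non-zero weight. Hence there is $\theta\in(0,1)$ with
\begin{equation}\label{eq:window}
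M(\varepsilon,\eta)^5\subset M(\varepsilon/\theta,\eta/\theta)\qquad(\eta\le\varepsilon\le1).
\end{equation}
Since $\lambda$ is a unit, we also have $aM(\varepsilon,\eta)a^{-1}\subset M(\varepsilon,\eta\exp(c|a|_\infty))$ for $a\in A$.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $L$ be large in terms of $q$, $\theta$ and the constants $c$, and let $n$ be large. Let $U_n$ be the gauge generated by $\Bx(L^{n+3})$, and put
\[
M_n:=M\big(\theta^n,\exp(-L^{n+2})\big).
\]
By Lemma~\ref{lem:box},
\begin{equation}\label{eq:Un}
B_{L^{n+3}/c}\cap N\subset U_n\subset B_{cL^{n+3}}.
\end{equation}

(H1) For $a\in Q_{n+1}$, the elements of $aU_n^qa^{-1}$ have length at most $cqL^{n+3}$. They lie in $U_{n+1}$ by \eqref{eq:Un}.

(H2) We have $\widehat M_n\subset M(\theta^n,\exp(-L^{n+2}/2))$, so $\widehat M_n^5\subset M_{n-1}$ by \eqref{eq:window}. By \eqref{eq:dense} and \eqref{eq:triang} we have $M_n\cdot\Bx(cL^{n+2})=N$, provided that $L\geq\theta^{-c}$. The conjugates of this box by elements of $I_n$ consist of elements of length at most $cL^{n+2}$, so they lie in $U_n$.

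(H3) Fix a basis vector $X_j$ of non-zero weight. By \eqref{eq:dense} there is a set
\[
Y\subset\Oo(\exp(-L^{n+2}))\cap[0,\exp(L^{n+4})]
\]
which contains $0$, has at least $\exp(L^{n+4}/3)$ elements, and has gaps of length at least $\exp(L^{n+4}/2)$. Then $T_n:=\{yX_j:y\in Y\}$ is contained in $M_n\cap U_{n+1}$. If $tI_nU_n^q$ meets $t'I_nU_n^q$ for $t,t'\in T_n$, then $t^{-1}t'\in\Bx(cqL^{n+3})$, so $t=t'$. Finally, $\widehat M_n^3\cap U_n^q$ is contained in $M(1,1)\cap\Bx(cqL^{n+3})$, which has at most $\exp(cqL^{n+3})$ elements. For $L$ large compared with $q^2$, the required inequality follows.

(H4) Put $r_n:=L^n/c_0$, where $c_0$ is such that $|\pi(g)|_\infty\le c_0|g|$ for all $g$. For $y\in Q_nB_{r_n}$ we can write $\pi(y)=ia$ with $i\in I_n$ and $a\in Q_n$. Then $i^{-1}ya^{-1}\in B_{cL^n}\cap N\subset U_n$. The remaining conditions follow from \eqref{eq:Un}.
\end{proof}

\section{Symbolic systems}\label{sec:symb}

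A coloring of a finitely generated group $\Gamma$ is a colored Delone set with support $\Gamma$. Conversely, a colored Delone set in $\Gamma$ becomes a coloring if we regard $0$ as a color. To prove Theorem~\ref{thm:symb} we have to pass to a subgroup of finite index.

\begin{lemma}\label{lem:index}
Let $\Lambda$ be a linearly repetitive coloring of $\Gamma$, and let $\Gamma_0$ be a normal subgroup of finite index. There is $C'$ such that, for all $r\geq1$ and $x\in\Gamma_0$, every ball of radius $C'r$ contains some $z\in\Gamma_0$ with $\Lambda_{z,r}=\Lambda_{x,r}$.
\end{lemma}

\begin{proof}
Let $C$ be the repetitivity constant, let $j$ be the index, and put $D:=\{z\in\Gamma:\Lambda_{z,r}=\Lambda_{x,r}\}$. For $\rho\ge r$ let $S(y,\rho)$ be the image of $D\cap yB_\rho$ in $\Gamma/\Gamma_0$, and put $f(\rho):=\max_y\#S(y,\rho)$. The patch $\Lambda_{y,2\rho}$ determines $y^{-1}D\cap B_\rho$. So linear repetitivity gives
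\[
\#S(y,(2C+1)\rho)\ge f(\rho)\qquad\text{for all }y\in\Gamma.
\]
The function $f$ is non-decreasing with values in $\{1,\dots,j\}$. Hence $f(\rho)=f((2C+2)\rho)$ for some $\rho\in[r,(2C+2)^jr]$.

For this $\rho$ and $d(y,y')\le1$, both $S(y,(2C+1)\rho)$ and $S(y',(2C+1)\rho)$ are contained in $S(y,(2C+2)\rho)$. Comparing cardinalities, we see that all three sets are equal. Thus $S(y,(2C+1)\rho)$ does not depend on $y$. Taking $y=x$ shows that it contains the trivial coset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symb}]
Let $\Gamma_0$ be a normal subgroup of finite index in $\Gamma$ which is a lattice in a simply connected nilpotent Lie group $N$. We equip $N$ with a word metric.

Suppose that $\Lambda$ is a non-periodic linearly repetitive coloring of $\Gamma$. Choose $\rho$ with $\Gamma_0B_\rho=\Gamma$, and color each $\gamma\in\Gamma_0$ by the patch $\Lambda_{\gamma,\rho}$. This coloring of $\Gamma_0$ is non-periodic, and it is linearly repetitive by Lemma~\ref{lem:index}. By Lemma~\ref{lem:transfer}(b) it has the same properties as a colored Delone set in $N$. Theorem~\ref{thm:main} and Proposition~\ref{prop:metrics}(a) show that $\fn$ is Carnot.

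Conversely, suppose that $\fn$ is Carnot. By Cornulier \cite{Co16}, the rational form of $\fn$ defined by $\Gamma_0$ has a Carnot grading as well. Let $\delta_r$ be the corresponding dilations. Choose a graded rational basis, and multiply it by an integer so that its $\ZZ$-span $M$ is a subgroup of $\Gamma_0$ (see \cite[Section~5.4]{CG90}). For every positive integer $\Theta$ we have $\delta_\Theta(M^5)\subset M$. The verification of (H1)--(H4) in Subsection~\ref{sec:nilconstr} therefore applies to $M$ and $\phi_n:=\delta_{\Theta^n}$, if $\Theta$ is large. Theorem~\ref{thm:constr} yields a strongly aperiodic linearly repetitive colored Delone set in $N$ which is contained in $\Gamma_0$. Applying Lemma~\ref{lem:transfer}(b) first to $\Gamma_0<N$ and then to $\Gamma_0<\Gamma$, we obtain the required coloring of $\Gamma$.
\end{proof}

\end{document}
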